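\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CH}{\mathcal H}
\newcommand{\oH}{\overline{\mathcal H}}
\newcommand{\CS}{\mathcal S}
\newcommand{\Bd}{\mathcal B}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}
\newcommand{\bT}{\mathbf T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sV}{\mathsf V}
\newcommand{\g}{\gamma}
\newcommand{\rig}{\mathrm{rig}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

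\begin{document}

\title{A short proof of the Jordan decomposition of rigid cocenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Kim decomposed the depth $r$ rigid cocenter of a reductive $p$-adic group into unipotent pieces attached to centralizers of semisimple elements. They deduced that it is a free $\mathbb Z[\frac1p]$-module, dual to an explicit family of orbital integrals. We give a shorter proof under their hypotheses. The nested descents of the original proof are replaced by an extremal argument, in which a Moy--Prasad coset is measured by its distance from the maximal tori. The unipotent pieces are computed without the parametrization of unipotent classes by distinguished cosets.
\end{abstract}

\maketitle

\section*{\bf Introduction}

\subsection{} Let $G$ be a connected reductive group over a non-archimedean local field of residue characteristic $p$, and let $\CH$ be its Hecke algebra over $R=\mathbb Z[\frac1p]$. Characters and orbital integrals are linear forms on the cocenter $\oH=\CH/[\CH,\CH]$. By work of He \cite{He1,He2}, the study of $\oH$ reduces to that of the rigid cocenters of $G$ and its Levi subgroups. The rigid cocenter $\oH^\rig$ is the image of the functions supported on the set $G^\rig$ of elements that are compact modulo the center.

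\subsection{} Fix a real number $r>0$. Put $\CH_{r^+}=\sum_x C_c(G/G_{x,r^+})$, where $x$ runs over the Bruhat--Tits building. Its image $\oH_{r^+}$ in $\oH$ is spanned by the elements
\[
[g,x]=\text{the class of }\ \mu_G(G_{x,r^+})^{-1}\,\mathbf 1_{gG_{x,r^+}} .
\]
The module to be described is $\oH^\rig_{r^+}=\oH^\rig\cap\oH_{r^+}$.

A semisimple element $\tau\in G^\rig$ has a truncation $\tau_{\le r}$ in the sense of Adler and Spice \cite{AS}. Let $\CS_r$ be a set of representatives for the truncations, up to conjugation and up to factors of depth greater than $r$ (see \S\ref{ss:trunc}). For $\g\in\CS_r$ let $H=H^\g$ be the centralizer of $\g$ in $G$, which may be disconnected. Let $\oH^{H,\flat}_{r^+}$ be the submodule of the cocenter of $H$ spanned by the analogous classes $[h,x]_H$ with $h\in H_{x,r}\cap H_{r^+}$, where $H_{r^+}=\bigcup_y H_{y,r^+}$.

We prove the two main theorems of He and Kim \cite{HK}.

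\begin{theoremA}\label{thmA}
Assume the hypotheses of \S\ref{ss:hyp}. For each $\g\in\CS_r$ there is a linear map $i_\g$ with $i_\g[h,x]_{H^\g}=[\g h,x]$, and these maps give an isomorphism
\[
\bigoplus_{\g\in\CS_r}\oH^{H^\g,\flat}_{r^+}\ \xrightarrow{\ \sim\ }\ \oH^\rig_{r^+}.
\]
The summand for $\g$ has a basis indexed by the unipotent classes of $H^\g$. In particular $\oH^\rig_{r^+}$ is free over $\mathbb Z[\frac1p]$.
\end{theoremA}

\begin{theoremA}\label{thmB}
Under the same hypotheses, every complex invariant distribution supported on $G^\rig$ agrees on $\CH_{r^+}\otimes\mathbb C$ with a unique combination $\sum c_{\g,u}O_{\g u}$ of orbital integrals. Here $\g\in\CS_r$, and $u$ runs over representatives of the unipotent classes of $H^\g$.
\end{theoremA}

If the center of $G$ is compact, the index set is finite and the $O_{\g u}$ form a basis in the usual sense. Otherwise infinite sums are unavoidable, as the Haar measure on $G^\rig$ shows, but only finitely many terms are nonzero on a given test function.

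\subsection{} The proof in \cite{HK}, the only earlier one that we know of, has four layers. It develops the theory of good products, with a chamber-by-chamber analysis of fixed points. It then runs two iterative descents through generalized $r$-facets, whose termination is taken from \cite{De2}. These split off only the first factor of a good product, so it constructs induction maps between successive centralizers and repeats the descents along the chain. Finally it invokes DeBacker's parametrization of unipotent classes by distinguished cosets \cite{De1} and extends it to disconnected groups.

We attach one number to a pair $(g,x)$ with $gx=x$. It is the largest $s\le r$ such that $g$ is congruent modulo $G_{x,s}$ to an element of a maximal torus whose building contains $x$. This number refers to no centralizer, does not change when $g$ is multiplied by $G_{x,r}$, and is upper semicontinuous. So if the expected generators failed to span, there would be an extremal counterexample, and one small move of $x$ rules it out. There is no iteration of descents and no induction on centralizers. The map $i_\g$ is needed only once, and it is integration along fibers. In the unipotent part, the convexity of a subset of the building takes the place of the parametrization.

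\subsection{} Several of the local steps are known in some form. The use of the displacement function is due to Barbasch and Moy \cite{BM2}. Moving along the cocharacter of an $\mathfrak{sl}_2$-triple is due to Waldspurger \cite{Wa} and DeBacker \cite{De2}. Lemmas \ref{lem:comm} and \ref{lem:normal} are versions, for a whole truncation at once, of results on good elements in \cite{Ad,KM,AS,HK}; the computation with heights in Lemma \ref{lem:normal} resembles one in \cite{MS}. Integration along fibers is Harish-Chandra's device \cite{HC}. Lemma \ref{lem:slice} is in \cite[\S5.2]{De1}, following \cite{BM1}. The count of cosets in Proposition \ref{prop:unip} is that of \cite[Lemma 2.6.2]{De2} and \cite[\S4.1]{HK}, and a closely related comparison appears in \cite{Ts}. Linear independence is proved as in \cite{HK}.

All of these steps are proved below. The results that we quote are the structural facts stated in \S\ref{sec:prelim}. We use no result of \cite{HK}, and neither the homogeneity theorem of \cite{De2} nor the parametrization theorem of \cite{De1}.

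In \S\ref{sec:ss} we put the elements close to a torus in a standard form. The extremal argument is in \S\ref{sec:descent}. Theorems \ref{thmA} and \ref{thmB} are proved in \S\ref{sec:JD}, and \S\ref{sec:ex} contains an example.

\subsection*{\bf Notation and Conventions}

The field is $F$, and its valuation $\nu$ is extended to $\overline F$. Bold letters denote algebraic groups, italic letters their $F$-points, and gothic letters their Lie algebras. Tori are defined over $F$ unless we say otherwise. We write $Z$ for the center of $G$ and ${}^ag=aga^{-1}$.

Let $\Bd$ be the reduced building of $G$. The group $G/Z$ acts on it properly and cocompactly. The set $G^\rig$ consists of the elements with a fixed point, and it is open and closed. For a maximal torus $T$, the group $T^\rig=T\cap G^\rig$ consists of the elements whose root values are units, and it is compact modulo $Z$. For two elements of a torus over $\overline F$, we write $\tau\equiv_s\tau'$ if $\nu(\chi(\tau^{-1}\tau')-1)>s$ for every character $\chi$.

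Haar measures are normalized so that open pro-$p$ subgroups have volume in $p^{\mathbb Z}$.

\section{\bf Preliminaries}\label{sec:prelim}

\subsection{\bf Hypotheses}\label{ss:hyp}

Of the hypotheses in \cite[\S2.2]{HK}, we use the following.
\begin{itemize}
\item[(H1)] Every torus in $\bG$ splits over a tamely ramified extension.
\item[(H2)] For a maximal torus $T$ and $b>0$, every nontrivial coset in $T_b/T_{b^+}$ contains an element $\g$ that is \emph{good of depth $b$}: each root $\alpha$ satisfies $\alpha(\g)=1$ or $\nu(\alpha(\g)-1)=b$.
\item[(H3)] The unipotent elements in the centralizer of a semisimple element lie in its identity component.
\item[(H4)] The orbital integral $O_g$ converges for every $g\in G^\rig$.
\item[(DB)] DeBacker's hypotheses on $\mathfrak{sl}_2$-triples \cite[\S4.2]{De1} hold. As in \cite[\S\S3.4, 4.2]{HK}, they are applied to the connected centralizers of truncations, $\bG$ among them. What we need from them is stated in \S\ref{ss:sl2}.
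\end{itemize}

By (H1), $G$ has finitely many conjugacy classes of maximal tori. By \cite[Theorem 2.4]{Fi}, applied to the simple factors, (H1) also implies that $p$ is very good for $\bG$ and for its connected reductive subgroups of maximal rank. This has the following standard consequences for these groups. Nilpotent orbits are separable, and every rational nilpotent or unipotent element is contracted by a rational cocharacter (see \cite{Mc}). Moreover, for a maximal torus $\bT$, we have Steinberg's theorem \cite[\S3]{St}:
\begin{itemize}
\item[(St)] The stabilizer in the Weyl group of an element of $X_*(\bT)\otimes\overline{\mathbb F}_p$ is generated by the reflections in the roots that vanish on it.
\end{itemize}

\subsection{\bf Moy--Prasad filtrations}

Let $\bH\subset\bG$ be a reductive $F$-subgroup of maximal rank. Its building and filtrations are those of $\bH^\circ$. Let $\Bd(H)\subset\Bd$ be the image of its extended building. If $E$ is a tame splitting field of $\bH^\circ$, a point of $\Bd$ lies in $\Bd(H)$ exactly when it lies in the apartment of an $E$-split maximal torus of $\bH_E$. The set $\Bd(H)$ is the union of the sets $\Bd(T)$ for the maximal tori $T$ of $H$. Each $T$ acts cocompactly on $\Bd(T)$, and $T^\rig$ acts trivially.

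For $x\in\Bd(H)$ we have the following facts; see \cite{MP}, \cite[\S1]{Ad}, \cite[\S3.7]{AD}, \cite[\S\S3--4]{AS} and \cite{KP}.
\begin{itemize}
\item[(MP1)] We have $\fh_{x,s}=\fh\cap\fg_{x,s}$, and $H_{x,s}=H^\circ\cap G_{x,s}$ for $s>0$. The same compatibility holds for tame field extensions.
\item[(MP2)] For $t>0$ the group $\sV_{x,t}=G_{x,t}/G_{x,t^+}$ is identified with $\fg_{x,t}/\fg_{x,t^+}$, compatibly with (MP1) and with the stabilizer of $x$. If $a\in G_{x,b}$ with $b>0$, then $k\mapsto aka^{-1}k^{-1}$ and $\Ad a-1$ induce the same map $\sV_{x,t}\to\sV_{x,t+b}$, namely the bracket with the image of $a$.
\item[(MP3)] If $(y,s')$ is close to $(x,s)$ in $\Bd(H)\times\mathbb R_{\ge0}$, then
\[
H_{x,s^+}\subset H_{y,s'^+}\subset H_{y,s'}\subset H_{x,s},
\]
and likewise for $\fh$.
\item[(MP4)] For $s\ge0$ the set $H_{s^+}=\bigcup_yH_{y,s^+}$ is open and closed in $H$. An element $h\in H_{x,s}$ lies in $H_{s^+}$ if and only if $hH_{x,s^+}$ contains a unipotent element. An element of $H_{0^+}$ that fixes $x$ lies in $H_{x,0}$.
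\item[(MP5)] Let $h\in H_{x,s}$ with $s>0$, and let $h_{ss}$ be its semisimple part. Then $\nu(\chi(h_{ss})-1)\ge s$ for every character $\chi$ of a maximal torus of $\bH_{\overline F}$ containing $h_{ss}$. (This is seen on the eigenvalues of $h$ in a faithful representation.)
\end{itemize}

\subsection{\bf $\mathfrak{sl}_2$-triples}\label{ss:sl2}

Let $\bH$ be the centralizer of a truncation. We call $(X,Y)$ a \emph{triple} if $(X,[X,Y],Y)$ is an $\mathfrak{sl}_2$-triple in $\fh$, possibly zero. Let $\fh^Y$ be the centralizer of $Y$, and put
\[
\Bd_s(X,Y)=\{x\in\Bd(H)\mid X\in\fh_{x,s},\ Y\in\fh_{x,-s}\}.
\]
This set is convex, since it meets each apartment in an intersection of half-spaces.

Under (DB), Jacobson--Morozov theory takes the following form \cite[\S\S4.2--4.5]{De1}.
\begin{itemize}
\item[(J1)] If $X\in\fh$ is nilpotent, then $(\ad X)^{p-2}=0$, and there is a unipotent element $\exp X\in H^\circ$ that acts on $\fh$ by $\sum_{i<p}(\ad X)^i/i!$.
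\item[(J2)] Every nilpotent $X$ belongs to a triple, unique up to the centralizer of $X$ in $H$. The triple comes from a homomorphism $\mathbf{SL}_2\to\bH$, under which $\fh$ is a direct sum of simple modules of highest weight less than $p$. We write $\lambda$ for its restriction to the diagonal torus, so that $X$ has weight $2$.
\item[(J3)] The set $\Bd_s(X,Y)$ is nonempty for every triple and every $s$.
\item[(J4)] If $X_0\in\fh_{x,s}$ is nilpotent, there is a triple with $X\in X_0+\fh_{x,s^+}$ and $x\in\Bd_s(X,Y)$, such that $\lambda$ lies in a maximal split torus of $H$ whose apartment contains $x$.
\end{itemize}

\begin{lemma}\label{lem:sl2}
\begin{enumerate}
\item The map $\exp$ is an $H$-equivariant bijection from the nilpotent elements to the unipotent elements. For $s\ge0$ we have $X\in\fh_{x,s}$ if and only if $\exp X\in H_{x,s}$. If this holds and $s>0$, the two have the same image in $\sV_{x,s}$.
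\item If $x\in\Bd_s(X,Y)$, then $\fh_{x,t}=[X,\fh_{x,t-s}]\oplus(\fh^Y\cap\fh_{x,t})$ for all $t$. The first summand contains all vectors of positive weight in $\fh_{x,t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nilpotent or unipotent element is determined by its adjoint action, so $\exp$ is injective and equivariant. Any such element lies in $\mathfrak n$ or $N$, where $N$ is the unipotent radical of a minimal parabolic subgroup, and $\exp\mathfrak n\subset N$. That parabolic contains a maximal torus $T$ with $x\in\Bd(T)$. Use Chevalley coordinates over a splitting field of $T$. Apply the formula in (J1) to $d\alpha^\vee(1)$ and compare $\alpha$-components. Since $p\neq2$, induction on the height gives
\[
(\exp X)_\alpha=X_\alpha+P_\alpha(X),
\]
where $P_\alpha$ is a $p$-integral combination of monomials $X_{\beta_1}\cdots X_{\beta_k}$ with $k\ge2$ and $\sum\beta_i=\alpha$. Such a map has an inverse of the same form, and the assertions follow.

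(2) The operator $\ad X\ad Y$ preserves $\fh_{x,t}$. By (J2) it is diagonalizable with kernel $\fh^Y$, and its image $[X,\fh]$ contains the vectors of positive weight. Its nonzero eigenvalues $j(n+1-j)$, with $1\le j\le n<p$, are units. So the lattice is the direct sum of the kernel and the image of the operator on it.
\end{proof}

\subsection{\bf Cocenters}

The commutator $[\CH,\CH]$ is spanned by the functions $f-{}^af$ \cite[Proposition 1.1]{He1}, and likewise for $H$. Hence, if $G_{x,r^+}\subset G_{y,r^+}$, we have two rules.
\begin{itemize}
\item[(R1)] $[g,y]$ is the average of the $[gk,x]$ over $k\in G_{y,r^+}/G_{x,r^+}$. The number of terms is a power of $p$.
\item[(R2)] If all these cosets $gkG_{x,r^+}$ are conjugate, then $[g,y]=[g,x]$.
\end{itemize}

\section{\bf Semisimple Elements and Standard Pairs}\label{sec:ss}

\subsection{\bf Truncations}\label{ss:trunc}

\begin{definition}
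Let $s\ge0$. An element $\g$ is \emph{$s$-truncated} if it is a product $\g_0\g_1\cdots\g_k$ in a maximal torus, where $\g_0^m\in Z$ for some $m$ prime to $p$, and $\g_1,\dots,\g_k$ are good of depths $0<b_1<\dots<b_k\le s$. Two $r$-truncated elements $\g,\g'$ are \emph{equivalent} if $\g\equiv_r{}^a\g'$ in some maximal torus, for some $a\in G$.
\end{definition}

The truncations of \cite{HK} have this form, with the central factor and the depth zero factor merged into $\g_0$.

\begin{lemma}\label{lem:trunc}
\begin{enumerate}
\item For every $\tau\in T^\rig$ there is an $s$-truncated $\tau_{\le s}\in T$ with $\tau_{\le s}\equiv_s\tau$.
\item Let $\g$ be $s$-truncated, and let $\bT$ be a maximal torus over $\overline F$ containing it. For each root $\alpha$ and each Weyl group element $w$,
\[
\nu(\alpha(\g)-1)>s\ \Rightarrow\ \alpha(\g)=1,\qquad w\g\equiv_s\g\ \Rightarrow\ w\g=\g .
\]
Consequently $C_\bG(\tau)\subset C_\bG(\g)$ whenever $\tau\equiv_s\g$ in $\bT$.
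\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $E$ be a tame Galois splitting field of $T$, and $\varpi$ a uniformizer of $F$. Let $\Lambda$ be the group of $e\in E^\times$ with $e^m\in\varpi^{\mathbb Z}$ for some $m$ prime to $p$. Then $\bT(E)=(X_*(\bT)\otimes\Lambda)\times\bT(E)_{0^+}$, and both factors are Galois stable. Let $\g_0$ be the first component of $\tau$. Its root values are units in $\Lambda$, hence roots of unity of order prime to $p$. Now apply (H2) successively to $\g_0^{-1}\tau\in T_{0^+}$.

(2) The maximal tori containing $\g$ are conjugate under its centralizer, so we may take the one in the definition. Put $b_0=0$. If $i$ is the first index with $\alpha(\g_i)\ne1$, then $\nu(\alpha(\g)-1)=b_i\le s$. In the same way, the second implication reduces to showing that $w\g_i\equiv_{b_i}\g_i$ implies $w\g_i=\g_i$. For $i=0$ this holds because $\g_0^{-1}\cdot w\g_0$ has order prime to $p$. For $i>0$, apply (St) to the image of $\g_i$ in $\bT(E)_{b_i}/\bT(E)_{b_i^+}$. It shows that $w$ is a product of reflections $s_\alpha$ with $\nu(\alpha(\g_i)-1)>b_i$, and these fix $\g_i$ because $\g_i$ is good. Finally, $C_\bG(\tau)$ is generated by $\bT$, the root groups with $\alpha(\tau)=1$, and lifts of the $w$ fixing $\tau$.
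\end{proof}

Part (1) of the next lemma shows that equivalence is transitive. We let $\CS_r$ be a set of representatives.

\begin{lemma}\label{lem:rigid}
Let $\g,\g'$ be $r$-truncated, with centralizers $\bH,\bH'$.
\begin{enumerate}
\item Suppose that $\g\equiv_r\g'$ in a maximal torus over $\overline F$. Then $\bH=\bH'$, the congruence holds in every maximal torus of $\bH$, and $\g^{-1}\g'\in H_{x,r^+}$ for all $x\in\Bd(H)$.
\item If $\g,\g'\in\CS_r$ and ${}^a(\g'H'_{r^+})$ meets $\g H_{r^+}$, where $a\in G$, then $\g=\g'$ and $a\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lemma \ref{lem:trunc} gives $\bH=\bH'$. Both elements are central in $\bH^\circ$, so the congruence passes to all its maximal tori, including one with $x\in\Bd(T)$.

(2) Let $\tau$ be the semisimple part of an element of the intersection. By (MP5), $\tau\equiv_r\g$ in every maximal torus of $\bH_{\overline F}$ containing $\tau$. By Lemma \ref{lem:trunc}, every maximal torus of $\bG_{\overline F}$ containing $\tau$ is of this kind. The same applies to ${}^a\g'$, so $\g\equiv_r{}^a\g'$ in such a torus. By (1), $\g$ and $\g'$ are equivalent, hence equal. Conjugate elements of a maximal torus are conjugate under the Weyl group, so Lemma \ref{lem:trunc} gives ${}^a\g=\g$.
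\end{proof}

\subsection{\bf Standard pairs}

\begin{definition}
A pair $(g,x)\in G\times\Bd$ is \emph{$s$-standard} if $g=\g h$, where $\g$ is $s$-truncated with centralizer $H$, and
\[
x\in\Bd(H),\qquad h\in H_{x,s}\cap H_{s^+}.
\]
\end{definition}

In this situation choose a maximal torus $T\subset H$ with $x\in\Bd(T)$. For $0\le b\le s$ let $\fg^b$ be the rational part of the sum of the root spaces with $\nu(\alpha(\g)-1)=b$, and put $\fh^\perp=\bigoplus_b\fg^b$. Lemma \ref{lem:trunc} gives $\fg=\fh\oplus\bigoplus_b\fg^b$. This decomposition is stable under $H$ and compatible with the filtration at $x$.

\begin{lemma}\label{lem:comm}
Let $(g,x)$ be $s$-standard, with $g=\g h$ as above.
\begin{enumerate}
\item Let $t>s$ and $v\in G_{x,t}$. Suppose that the image of $v$ in $\sV_{x,t}$ comes from
\[
\fh^\perp_{x,t}+(\Ad h^{-1}-1)\,\fh_{x,t-s}.
\]
Then $gvG_{x,t^+}$ is conjugate to $gG_{x,t^+}$ under $G_{x,0^+}$.
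\item Every element of $gG_{x,s^+}$ is conjugate under $G_{x,0^+}$ to an element of $gH_{x,s^+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $c_g(k)=g^{-1}kgk^{-1}$, so that $c_g(kk')=c_g(k)\cdot{}^kc_g(k')$. The elements $k\in G_{x,0^+}$ with $c_g(k)\in G_{x,t}$ form a group, and $c_g$ induces a homomorphism from it to $\sV_{x,t}$. We must show that its image contains that of $v$.

For $0\le b\le s$ let $\bL^b\supset\bH^\circ$ be the reductive $F$-group generated by $\bT$ and the root groups with $\nu(\alpha(\g)-1)\ge b$. Then $c_g$ maps $L^b_{x,t-b}$ into $G_{x,t}$, and the resulting map to $\sV_{x,t}$ is induced by $A=\Ad g^{-1}-1$. Indeed, the analogous statement for $\g$ is seen on root groups over a splitting field, the one for $h$ is (MP2), and $c_g(k)={}^{h^{-1}}c_\g(k)\cdot c_h(k)$. Taking $b=s$ accounts for $(\Ad h^{-1}-1)\fh_{x,t-s}$.

It remains to see that $A\,\fg^b_{x,t-b}=\fg^b_{x,t}$. This holds for $A_0=\Ad\g^{-1}-1$. On $\fg^b$ we have
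\[
A=A_0(1+B),\qquad B=A_0^{-1}\Ad\g^{-1}\,(\Ad h^{-1}-1).
\]
The operator $B$ preserves $\fg^b_{x,t-b}$, since $h\in H_{x,s}$ and $s\ge b$. Its eigenvalues have positive valuation by (MP5), since $h\in H_{s^+}$ commutes with $\g$. So $1+B$ is an automorphism of this lattice.

(2) Let $g'\in gG_{x,s^+}$, and suppose that a conjugate of $g'$ equals $g_1v$ with $g_1\in gH_{x,s^+}$, $v\in G_{x,t}$ and $t>s$. Multiplying $g_1$ by an element of $H_{x,t}$, we may assume that the image of $v$ comes from $\fh^\perp_{x,t}$. The pair $(g_1,x)$ is $s$-standard by (MP4), so (1) gives a conjugate of $g'$ in $g_1G_{x,t^+}$. Thus the $G_{x,0^+}$-orbit of $g'$ meets $gH_{x,s^+}G_{x,t}$ for every $t$. By compactness it meets $gH_{x,s^+}$.
\end{proof}

We now introduce the sets that govern the descent. Put $\Omega_0=\{(g,x)\mid gx=x\}$, and for $s>0$ put
\[
\Omega_s=\{(g,x)\mid g\in T^\rig G_{x,s}\text{ for some maximal torus $T$ with }x\in\Bd(T)\}.
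\]
These sets decrease with $s$.

\begin{lemma}\label{lem:normal}
If $(g,x)\in\Omega_s$ and $g$ is regular semisimple, then $(g,x)$ is $s$-standard.
\end{lemma}

\begin{proof}
Suppose first that $s>0$, and choose $0\le s'<s$ with $G_{x,s'^+}=G_{x,s}$. Truncating the toral factor of $g$ at $s'$, we get $g\in\delta G_{x,s}$, where $\delta$ is $s'$-truncated and $x\in\Bd(L)$ for $\bL=C_\bG(\delta)^\circ$. By Lemma \ref{lem:comm}(2), applied to $(\delta,x)$, we may conjugate by $G_{x,0^+}$ and assume that $g=\delta l$ with $l\in L_{x,s}$. If $s=0$, put $\delta=1$, $l=g$ and $\bL=\bG$.

Let $\bT\subset\bL$ be the maximal torus containing $g$. If $s>0$, then $l\in T_s$ by (MP5). In both cases the roots of $\bT$ in $\bL$ are those with $\nu(\alpha(g)-1)\ge s$. Write $g=\g h$ with $\g=g_{\le s}$ and $h\in T_{s^+}$, and let $\bH=C_\bG(\g)$. The roots of $\bT$ in $\bH$ are those with $\nu(\alpha(g)-1)>s$. In particular $\bH^\circ\subset\bL$.

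We claim that $x\in\Bd(H)$. Over a tame splitting field $E$ of $\bT$, let $\bT\bN$ be a Borel subgroup of $\bL$. By the Iwasawa decomposition, $x=nx_0$ with $n\in\bN(E)$ and $x_0$ in the apartment of $\bT$. Put
\[
\phi(n)=g^{-1}n^{-1}gn=l^{-1}\cdot n^{-1}ln .
\]
Both $l$ and $n^{-1}ln$ lie in $\bG(E)_{x_0,s}$ if $s>0$, and both fix $x_0$ if $s=0$. So $\phi(n)\in\bN(E)_{x_0,s}$.

We are free to replace $n$ by $nu_\alpha(c)$, where $u_\alpha(c)$ is a root element in $\bN(E)_{x_0,0}$. This adds $(1-\alpha(g)^{-1})c$ to the $\alpha$-coordinate of $\phi(n)$, and otherwise changes only coordinates of greater height. Proceeding by increasing height, we can therefore make the $\alpha$-coordinate vanish whenever $\nu(\alpha(g)-1)=s$. Then $\phi(n)\in\bH^\circ(E)$. Since $g$ is regular, $\phi$ is a bijection of $\bN(E)$ and also of $(\bN\cap\bH^\circ)(E)$. Hence $n\in\bH^\circ(E)$, and $x=nx_0\in\Bd(H)$.

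We have $h\in T_{s^+}\subset H_{s^+}$, so it remains to check that $h\in H_{x,s}$. Choose a maximal torus $T'\subset H$ with $x\in\Bd(T')$. If $s=0$, then $\g\in T'^{\,\rig}$ fixes $x$, so $h$ does too, and (MP4) applies. If $s>0$, the element $lh^{-1}=\delta^{-1}\g$ lies in $T_s$ and is central in $H^\circ$. So it lies in $T'_s\subset G_{x,s}$, and $h\in H^\circ\cap G_{x,s}=H_{x,s}$.
\end{proof}

\section{\bf Descent}\label{sec:descent}

\subsection{\bf The spanning theorem}

\begin{theorem}\label{thm:span}
The module $\oH_{r^+}$ is spanned by the classes $[g,x]$ such that either $(g,x)$ is $r$-standard or $gG_{x,r^+}$ is disjoint from $G^\rig$. The classes of the first kind span $\oH^\rig_{r^+}$.
\end{theorem}

The proof uses two ways of moving $x$ without changing $[g,x]$.

\subsection{\bf Two lemmas}

\begin{lemma}\label{lem:move1}
If $g\in G^\rig$ and $gx\ne x$, there is $y\in\Bd$ with $[g,y]=[g,x]$ and $\dist(y,gy)<\dist(x,gx)$.
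\end{lemma}

\begin{proof}
Take $y\ne x$ close to $x$ on the geodesic from $x$ to $g^{-1}x$, and work in an apartment containing this geodesic. Modulo its normal subgroup $G_{x,r^+}$, the group $G_{y,r^+}$ is generated by the affine root groups $U_\psi$ with $\psi(x)=r<\psi(y)$. These satisfy $\psi(g^{-1}x)>r$. Therefore
\[
gG_{y,r^+}\subset gG_{g^{-1}x,r^+}G_{x,r^+}=G_{x,r^+}\,g\,G_{x,r^+}.
\]
All left cosets in this double coset are conjugate, so $[g,y]=[g,x]$ by (R2).

The point $gy$ lies on the geodesic from $gx$ to $x$, so
\[
\dist(y,gy)\le\dist(y,x)+\dist(x,gy)=\dist(x,gx).
\]
If equality held, the broken path through the points $g^nx$ would be a local geodesic, hence a geodesic line. This is impossible, since the orbits of $g$ are bounded.
\end{proof}

\begin{lemma}\label{lem:move2}
If $(g,x)$ is $s$-standard and $s<r$, there are $y\in\Bd$ and $s'>s$ with $[g,y]=[g,x]$ and $(g,y)\in\Omega_{s'}$.
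\end{lemma}

\begin{proof}
Write $g=\g h$. By (MP4) and Lemma \ref{lem:sl2}, $h\in\exp(X_0)H_{x,s^+}$ for some nilpotent $X_0\in\fh_{x,s}$. Take $(X,Y)$ and $\lambda$ as in (J4), and put $y=x+\epsilon\lambda\in\Bd(H)$ with $\epsilon>0$ small. Since $X$ has weight $2$, it lies in $\fh_{y,s^+}$. By (MP3) so does $X_0$, and hence $h\in H_{y,s^+}$. As $\g$ belongs to every maximal torus of $H$, we get $(g,y)\in\Omega_{s'}$ for some $s'>s$.

The operator $\Ad(\exp X_0)^{-1}-1$ is $\ad X_0$ composed with an automorphism of $\fh_{x,r-s}$. So $(\Ad h^{-1}-1)\fh_{x,r-s}$ and $[X,\fh_{x,r-s}]$ have the same image in $\sV_{x,r}$. The subgroup $G_{y,r^+}/G_{x,r^+}$ is the part of $\sV_{x,r}$ of positive weight for $\lambda$. By Lemma \ref{lem:sl2}(2) it lies in the image of $\fh^\perp_{x,r}+[X,\fh_{x,r-s}]$. Lemma \ref{lem:comm}(1) and (R2) now give $[g,y]=[g,x]$.
\end{proof}

\subsection{\bf The extremal argument}

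\begin{proof}[Proof of Theorem \ref{thm:span}]
Let $M$ be the span of the classes in the statement, and suppose that $\Sigma=\{(g,x)\mid[g,x]\notin M\}$ is nonempty. This set is stable under the action of $G$ and under multiplication of $g$ by $Z$. It has the following property.
\begin{itemize}
\item[$(*)$] If a sequence $(g_n,x_n)$ in $\Sigma$ converges to $(g,x)$, then $(gk,x)\in\Sigma$ for some $k\in G_{x,r}$.
\end{itemize}
Indeed, for large $n$ we have $g_n\in gG_{x,r^+}$ and $G_{x,r^+}\subset G_{x_n,r^+}\subset G_{x,r}$. So by (R1), $[g_n,x_n]$ is an $R$-linear combination of such classes $[gk,x]$.

\smallskip
\noindent\emph{Step 1: $\Sigma$ meets $\Omega_0$.} Take a sequence in $\Sigma$ along which $\dist(x_n,g_nx_n)$ tends to its infimum. Using $G$ and then $Z$, we may keep $x_n$ and $g_n$ in compact sets. By $(*)$, the infimum is attained at some $(g,x)\in\Sigma$. The coset $gG_{x,r^+}$ meets $G^\rig$, so we may assume $g\in G^\rig$. Lemma \ref{lem:move1} forces $gx=x$.

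\smallskip
\noindent\emph{Step 2: there is a largest $s\in[0,r]$ such that $\Sigma$ meets $\Omega_s$.} Let $s$ be the supremum, which we may assume positive. Take $(\tau_nk_n,x_n)\in\Sigma$ with
\[
\tau_n\in T_n^\rig,\qquad x_n\in\Bd(T_n),\qquad k_n\in G_{x_n,s_n},\qquad s_n\to s.
\]
After conjugating and passing to a subsequence, all $T_n$ equal one torus $T$. Conjugating by $T$, multiplying by $Z$ and passing to a subsequence again, we may assume that $x_n\to x\in\Bd(T)$ and $\tau_n\to\tau\in T^\rig$. By (MP3), $k_n$ lies in the compact group $G_{x,s}$ for large $n$. So $(*)$ gives a pair $(g,x)\in\Sigma$ with $g\in\tau G_{x,s}$.

\smallskip
\noindent\emph{Step 3.} Take $(g,x)\in\Sigma\cap\Omega_s$ for this $s$. Moving $g$ in the open set $gG_{x,r^+}$, we may assume that it is regular semisimple. By Lemma \ref{lem:normal}, the pair is $s$-standard. If $s=r$, then $[g,x]\in M$, which is false. If $s<r$, Lemma \ref{lem:move2} contradicts the maximality of $s$. Hence $\Sigma$ is empty.

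\smallskip
Finally, multiplication by $\mathbf 1_{G^\rig}$ projects $\oH$ onto $\oH^\rig$. It fixes the classes of the first kind and kills those of the second. This gives the last assertion.
\end{proof}

\subsection{\bf Induction from a centralizer}

\begin{proposition}\label{prop:ind}
Let $\g\in\CS_r$ and $H=H^\g$. There is an $R$-linear map $i_\g$ from the cocenter of $H$ to $\oH$ such that $i_\g[h,x]_H=[\g h,x]$ for all $x\in\Bd(H)$ and $h\in H_{x,r}\cap H_{r^+}$.
\end{proposition}

\begin{proof}
Define $\pi:G\times H_{r^+}\to G$ by $\pi(a,h)={}^a(\g h)$. By Lemma \ref{lem:rigid}, its fibers are the orbits $\{(am^{-1},{}^mh)\mid m\in H\}$. By (MP5), the determinant of $\Ad(\g h)-1$ on $\fh^\perp$ has a nonzero absolute value independent of $h\in H_{r^+}$. So $\pi$ induces an open embedding $G\times^HH_{r^+}\to G$ with constant Jacobian.

Let $f$ be in the Hecke algebra of $H$, and let $K\subset G$ be an open pro-$p$ subgroup. Define $f_K\in\CH$ to be zero off the image of $\pi$, and
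\[
f_K(\pi(a,h))=\mu_G(K)^{-1}\int_H\mathbf 1_K(am^{-1})\,f({}^mh)\,dm .
\]
If $K'\subset K$, then $f_K$ is the average of the ${}^k(f_{K'})$ over $k\in K/K'$. So the class of $f_K$ in $\oH$ is independent of $K$. For $m\in H$ we have $({}^mf)_{{}^mK}={}^m(f_K)$, so this class depends only on the image of $f$ in the cocenter. Since the Jacobian is constant, $\int_Gf_K=c\int_{H_{r^+}}f$ with $c$ independent of $f$.

Now take $f=\mathbf 1_{hH_{x,r^+}}$, and let $K$ be the stabilizer of $C=\g hG_{x,r^+}$ for the conjugation action of $G_{x,0^+}$. An element of $G_{x,0^+}$ that conjugates one point of $C$ into $C$ lies in $K$. So Lemma \ref{lem:comm}(2) says that $\pi(K\times hH_{x,r^+})=C$. The group $K\cap H$ stabilizes $C\cap H^\circ=\g hH_{x,r^+}$. Therefore
\[
f_K=\frac{\mu_H(K\cap H)}{\mu_G(K)}\,\mathbf 1_C .
\]
Comparing integrals shows that $c\in p^{\mathbb Z}$, and that $f\mapsto c^{-1}f_K$ takes $[h,x]_H$ to $[\g h,x]$.
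\end{proof}

\section{\bf Jordan Decomposition of the Rigid Cocenter}\label{sec:JD}

\subsection{\bf Unipotent cosets}

Fix $\g\in\CS_r$ and put $H=H^\g$. By (H3) and Lemma \ref{lem:sl2}, each unipotent $u\in H$ is $\exp X$ for a unique nilpotent $X$. Let $d(u)$ be the dimension of the $\bH^\circ$-orbit of $X$. Call $(u,x)$ \emph{adapted} if $x\in\Bd_r(X,Y)$ for some triple $(X,Y)$. By (J3), every $u$ belongs to an adapted pair. By (MP4), (J4) and Lemma \ref{lem:sl2}, every coset of $H_{x,r^+}$ in $H_{x,r}\cap H_{r^+}$ equals $uH_{x,r^+}$ for an adapted pair $(u,x)$.

\begin{lemma}\label{lem:slice}
Let $(u,x)$ be adapted, and let $u'\in uH_{x,r^+}$ be unipotent. Then either $u'$ is conjugate to $u$ under $H_{x,0^+}$, or $d(u')>d(u)$.
\end{lemma}

\begin{proof}
We have $u'=\exp X'$ with $X'\in X+\fh_{x,r^+}$. Let $t>r$ and $V\in\fh_{x,t-r}$. Conjugation by an element of $H_{x,t-r}$ with the same image as $V$ adds $[V,X]$ to $X'$ modulo $\fh_{x,t^+}$. By Lemma \ref{lem:sl2}(2) and successive approximation, we may therefore assume that $X'=X+U$ with $U\in\fh^Y$.

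Suppose that $U\ne0$, and let $\mathbf O,\mathbf O'$ be the $\bH^\circ$-orbits of $X,X'$. The weights of $\lambda$ on $\fh^Y$ are nonpositive, so
\[
a\longmapsto a^2\Ad\lambda(a^{-1})X'=X+\sum_{i\le0}a^{2-i}U_i
\]
is a nonconstant curve in $X+\fh^Y$ passing through $X$ at $a=0$. For $a\neq0$ it lies in $\mathbf O'$, which is stable under scaling by (J2). Hence $\mathbf O\subset\overline{\mathbf O'}$. On the other hand $X$ is an isolated point of $\mathbf O\cap(X+\fh^Y)$, because the tangent spaces $[X,\fh]$ and $\fh^Y$ meet trivially. So $\mathbf O\ne\mathbf O'$, and $d(u')>d(u)$.
\end{proof}

In particular, the coset of an adapted pair determines the class of $u$. There are finitely many such cosets up to conjugacy, so there are finitely many unipotent classes. Choose a set $\mathcal U_\g$ of representatives, and for each $u\in\mathcal U_\g$ choose any point $x_u$ with $(u,x_u)$ adapted.

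\begin{proposition}\label{prop:unip}
The classes $[u,x_u]_H$ with $u\in\mathcal U_\g$ span $\oH^{H,\flat}_{r^+}$.
\end{proposition}

\begin{proof}
Let $M_d$ be the span of the $[u,x]_H$ with $(u,x)$ adapted and $d(u)\ge d$. Then $M_0=\oH^{H,\flat}_{r^+}$, and $M_d=0$ for large $d$. Fix $u=\exp X$ and put $d=d(u)$. It suffices to show that the submodule $R[u,x]_H+M_{d+1}$ is the same for all adapted pairs $(u,x)$. The triples through $X$ are conjugate under its centralizer, so we may keep $x$ in one set $\Bd_r(X,Y)$. As this set is convex, it is enough to compare $x$ with the nearby points $y$ of $\Bd_r(X,Y)$.

By (MP3) and (MP4), $uH_{y,r^+}$ is a union of cosets $u'H_{x,r^+}$ with $(u',x)$ adapted. The pro-$p$ group $H_{y,0^+}\subset H_{x,0}$ permutes them by conjugation, and the orbit of $uH_{x,r^+}$ has $p$-power size. By Lemma \ref{lem:slice} at the point $y$, every coset outside this orbit has $d(u')>d$. Hence
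\[
[u,y]_H\in p^{\mathbb Z}\,[u,x]_H+M_{d+1}.\qedhere
\]
\end{proof}

\subsection{\bf Proof of Theorem \ref{thmA}}

By Lemma \ref{lem:rigid}(1), the class of any $r$-standard pair equals $[\g h,x]$ with $\g\in\CS_r$, $x\in\Bd(H^\g)$ and $h\in H^\g_{x,r}\cap H^\g_{r^+}$. So Theorem \ref{thm:span} and Propositions \ref{prop:ind} and \ref{prop:unip} show that $\oH^\rig_{r^+}$ is spanned by the elements
\[
e_{\g,u}=[\g u,x_u]=i_\g[u,x_u]_{H^\g},\qquad\g\in\CS_r,\ u\in\mathcal U_\g .
\]

By (H4), the orbital integrals $O_{\g'u'}$ are defined on $\oH$. They are positive measures, so $O_{\g'u'}(e_{\g,u})\ne0$ exactly when the conjugacy class of $\g'u'$ meets $\g uG_{x_u,r^+}$. In particular $O_{\g u}(e_{\g,u})\ne0$. If the class of $\g'u'$ meets this coset, then it meets $\g uH^\g_{x_u,r^+}$ by Lemma \ref{lem:comm}(2). Unipotent elements of $H^{\g'}$ lie in $H^{\g'}_{r^+}$. So by Lemma \ref{lem:rigid}(2), $\g'=\g$ and an $H^\g$-conjugate of $u'$ lies in $uH^\g_{x_u,r^+}$. By Lemma \ref{lem:slice}, either $u'=u$ or $d(u')>d(u)$.

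Thus the matrix $\bigl(O_{\g'u'}(e_{\g,u})\bigr)$ is block diagonal, with one finite invertible triangular block for each $\g$. The $e_{\g,u}$ are therefore linearly independent, and form a basis of $\oH^\rig_{r^+}$. The map $\bigoplus i_\g$ takes the spanning family $[u,x_u]_{H^\g}$ to this basis. So that family is a basis too, and the map is an isomorphism. \qed

\begin{remark}
This also gives the refinements stated in \cite[\S\S3.1, 4.2]{HK}. The image of the summand for $\g$ consists of all classes of functions in $\CH_{r^+}$ supported on the conjugates of $\g H^\g_{r^+}$, because such a class is killed by every $O_{\g'u'}$ with $\g'\ne\g$. The basis of distinguished cosets corresponds to one particular choice of the pairs $(u,x_u)$.
\end{remark}

\subsection{\bf Invariant distributions}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{thm:span} and the proof above, the class of any $f\in\CH_{r^+}$ is a finite combination of the $e_{\g,u}$ and of classes of cosets disjoint from $G^\rig$. Hence only finitely many $O_{\g u}(f)$ are nonzero. Moreover, an invariant distribution $\Theta$ supported on $G^\rig$ is determined on $\CH_{r^+}$ by the numbers $\Theta(e_{\g,u})$. Since each block of the matrix above is invertible, exactly one combination $\sum c_{\g,u}O_{\g u}$ takes these values.
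\end{proof}

\section{\bf An Example}\label{sec:ex}

Let $G=PGL_2(F)$, with residue field of order $q$ and $p$ large. Take $r=n-\epsilon$, where $n\ge1$ is an integer, $\epsilon>0$ is small and $\nu(F^\times)=\mathbb Z$. There are four classes of maximal tori: split, unramified, and two ramified. The groups $T^\rig/T_{r^+}$ have orders
\[
(q-1)q^{n-1},\qquad(q+1)q^{n-1},\qquad2q^n,\qquad2q^n .
\]
The nontrivial classes in $\CS_r$ correspond to the nontrivial elements of these groups up to inversion. Each group has one element of order two, so the number of classes it contributes is half its order. Each of these $3q^n$ classes has a torus as connected centralizer and gives one basis element. The class of $\g=1$ gives two, one for each unipotent class of $G$. So $\oH^\rig_{r^+}$ has rank $3q^n+2$, in agreement with \cite[\S5.2]{HK}.

\end{document}
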